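\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Wave equations with singular forces and Brownian data]
{Uniqueness and invariant Gibbs measures for wave equations with $L^\infty$ and singular forces}
\author{Claude}
\date{Autonomous unpublished manuscript}
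\subjclass[2020]{Primary 35L71, 60H50; Secondary 35R60, 37K99}
\keywords{Wave equation, Brownian initial data, regularisation by noise, Gibbs measure}

\begin{document}

\begin{abstract}
We consider the one-dimensional wave equation
$\partial_\tau^2u-\partial_x^2u=f(u)$ with forces for which the Cauchy problem can be ill-posed. We show that Brownian initial data restore well-posedness, although no noise acts on the equation. If $f$ is bounded and measurable, there is almost surely exactly one continuous solution. If $f=-U'$, where the confining potential $U$ is locally bounded and has some positive Sobolev regularity, there is a canonical global flow that preserves the Gibbs measure. This covers H\"older potentials of any exponent and potentials with jumps, whose force contains Dirac masses. The proofs rest on: 1) Gaussian integration by parts on selected non-overlapping increments, which gains one derivative in each null direction, and 2) a linear estimate in product Sobolev spaces, which turns this gain into uniqueness.
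\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the nonlinear wave equation
\begin{equation}\label{NLW}
\left\{\begin{array}{l}
\partial_\tau^2u-\partial_x^2u=f(u),\\[2pt]
u(0,\cdot)=u_0,\quad \partial_\tau u(0,\cdot)=u_1,
\end{array}\right.
\end{equation}
where $x$ ranges over $\R$ or $\T=\R/\mathbb Z$, and the force $f$ is discontinuous or even a distribution. The equation is deterministic. Only the data are random: $u_0$ is a Brownian path and $u_1$ is an independent white noise. In null coordinates, \eqref{NLW} becomes the equation in the plane
\begin{equation}\label{plane}
u(s,t)=c+B_1(s)+B_2(t)+\frac14\int_0^s\!\!\int_0^t
1_{\{s'+t'\ge L\}}f(u(s',t'))\,\dd t'\dd s',
\end{equation}
with independent Brownian motions $B_1,B_2$ (see Section \ref{sec:null}).

These data describe a string in thermal equilibrium. Indeed, for $f=-U'$ they are the local model for the Gibbs measure
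\[
Z^{-1}\exp\Big(-\int\big(\tfrac12u_1^2+\tfrac12(\partial_xu_0)^2+U(u_0)\big)\dd x\Big)\,\dd u_0\,\dd u_1 .
\]
The Gibbs measure problem asks for a flow on the support of this measure that leaves it invariant. For regular forces it was solved by Friedlander \cite{Fr}, Zhidkov \cite{Zh} and McKean and Vaninsky \cite{MV}. Their local theory is deterministic and needs $f$ to be locally Lipschitz. Since the work of Bourgain \cite{Bo}, a large literature has treated rougher \emph{data}, with smooth nonlinearities. We refer to \cite{Tz}, and to \cite{BLS,BJ} for Brownian data in null coordinates.

The Gibbs measure, however, makes sense for very rough \emph{potentials}, and such potentials occur in mechanics. Examples are the signum-Gordon potential $U(y)=|y|$ \cite{AKT} and the step potentials associated with peeling problems \cite{BK}. Deterministic uniqueness can fail for such forces. For $f=\operatorname{sgn}$ and zero data, the functions $0$ and $\pm\tau^2/2$ all solve \eqref{NLW}. Compactness and superposition arguments based on the Gibbs measure give solutions but leave uniqueness open; see Burq, Thomann and Tzvetkov \cite{BTT} and, for general Borel vector fields, Ammari, Farhat and Sohinger \cite{AFS}. The DiPerna--Lions theory on Wiener space \cite{AF,Tr} requires a weak derivative of the vector field. To our knowledge, almost sure uniqueness for \eqref{NLW} was open for bounded measurable $f$, and no flow was known when $U$ has a jump.

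Much more is known when a noise is added to the equation. Zvonkin \cite{Zv} and Veretennikov \cite{Ve} proved strong well-posedness of SDEs with bounded measurable drift, and Davie \cite{Da} proved uniqueness path by path. For the stochastic heat equation, even a Dirac drift is allowed \cite{ABLM}. Bogso, Dieye, Menoukeu-Pamen and Proske \cite{BDMP} obtained the analogue of Veretennikov's theorem for the equation in the plane driven by a Brownian sheet, that is, for the wave equation forced by space-time white noise.

The work closest to ours is that of Bechtold, Harang and Rana \cite{BHR}, who observed that irregular data can regularise a wave equation. They prescribe fractional Brownian paths on two characteristics and solve a nonlinear Young equation in the plane, extending \cite{CG}. Their condition balances the regularity of $f$ against that of the local times of the data, so rough forces require small Hurst indices. As noted in \cite{BDMP}, it does not cover discontinuous forces integrated in the Lebesgue sense.

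We prove two results. The first is that, for every bounded Borel force and in every target dimension, \eqref{NLW} has exactly one continuous solution for almost all Brownian data (Theorem \ref{thm1}). No adaptedness is asked of competing solutions. The second solves the Gibbs measure problem for every confining potential in $L^\infty_{\rm loc}\cap H^\eps_{\rm loc}$, $\eps>0$ (Theorem \ref{thm2}). This lowers the regularity required in \cite{Fr,Zh,MV} by almost two derivatives on the H\"older scale, and it allows jumps.

Our starting point is the key idea of \cite{BDMP}. To estimate a product of derivatives of a rough function at several points of the plane, one selects non-overlapping pieces of the noise and moves each derivative onto the Gaussian density of its own piece. Two things are different here. First, $B_1(s)+B_2(t)$ has far fewer independent increments than a sheet, so we select intervals on the two axes in place of rectangles. Second, Girsanov's theorem is not available. A free wave satisfies $\partial_s\partial_tu=0$ and a solution of \eqref{plane} in general does not, so their laws can be mutually singular. We therefore have to prove the estimates along the nonlinear solution itself.

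We also borrow three known devices: the comparison of two solutions through a linear equation \cite{CG}, the It\^o--Tanaka trick \cite{FGP}, and product Sobolev spaces in null coordinates \cite{KT}.

Section \ref{sec:def} contains the definitions and the main results. The basic estimates are stated in Section \ref{sec:est}, and the main results are deduced from them in Section \ref{sec:main}. Section \ref{sec:prel} contains the proofs of the estimates. Two auxiliary results are proved in the Appendix.

\section{Definitions and main results}\label{sec:def}

\subsection{Solutions and null coordinates}\label{sec:null}
Let $u_0,W:\R\to\R^d$ be continuous and let $u_1=W'$. Put $P_\pm=(u_0\pm W)/2$. A \emph{triangle} with base $[x_0,x_0+L]$ is the set $\{\tau\ge0,\ x_0+\tau\le x\le x_0+L-\tau\}$.

\begin{defi}
Let $f:\R^d\to\R^d$ be Borel and locally bounded. A solution of \eqref{NLW} on a triangle or on a strip $[0,T]\times\R$ is a continuous function $u$ such that, on this set,
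\[
u(\tau,x)=P_+(x+\tau)+P_-(x-\tau)
+\frac12\int_0^\tau\!\!\int_{x-\tau+r}^{x+\tau-r}f(u(r,x'))\,\dd x'\dd r .
\]
Functions on $\T$ are identified with periodic functions on $\R$.
\end{defi}

Consider the triangle with base $[0,L]$; the others are translates of it. Set $s=x+\tau$, $t=L-x+\tau$ and
\[
B_1(s)=P_+(s)-P_+(0),\quad B_2(t)=P_-(L-t)-P_-(L),\quad c=P_+(0)+P_-(L).
\]
The triangle becomes the part $\cT=\{s+t\ge L\}$ of $\cQ=[0,L]^2$. With
\[
B(s,t)=B_1(s)+B_2(t),\qquad
\cI g(s,t)=\frac14\int_0^s\!\!\int_0^t1_{\cT}\,g ,
\]
the equation takes the form \eqref{plane}, that is,
\begin{equation}\label{eq}
u=c+B+\psi,\qquad \psi=\cI f(u).
\end{equation}
We regard \eqref{eq} as an equation on all of $\cQ$, with $\psi=0$ off $\cT$.

The data are called \emph{Brownian} if $u_0-u_0(0)$ and $W$ are independent two-sided standard Brownian motions. Then $B_1$ and $B_2$ are independent Brownian motions with covariance $\frac12\mathrm{Id}$ per unit time. We write $\Pb$ for the law under which, in addition, $c$ is an independent standard Gaussian vector. The norm of $L^p(\Pb)$ is denoted by $\|\cdot\|_p$ for $p<\infty$, and $\|\cdot\|_\infty$ is the supremum norm. All rectangles have sides parallel to the axes.

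\subsection{Preliminaries on Gibbs measures}
Let $d=1$ and $\cX=L^2(\T)\times H^{-1}(\T)$. Let $\fm$ be the $\sigma$-finite law of $(u_0,u_1)$ when $u_0=y+\mathfrak b$, where $y$ is distributed according to Lebesgue measure, $\mathfrak b$ is a standard Brownian bridge minus its mean, and $u_1$ is a white noise, all three being independent. We assume that for some $\eps\in(0,\frac12)$ and $c_0,C_0>0$,
\begin{equation}\label{U}
U\in L^\infty_{\rm loc}(\R)\cap H^\eps_{\rm loc}(\R),\qquad U(y)\ge c_0|y|-C_0 .
\end{equation}
The Gibbs measure is the probability measure
\[
\dd\mu=Z^{-1}\exp\Big(-\int_\T U(u_0)\,\dd x\Big)\dd\fm .
\]
It is well defined because $\int_\T U(u_0)\ge c_0|y|-C_0$.

\begin{defi}
A sequence of smooth functions $U_n$ is an admissible approximation of $U$ if each $U_n''$ is bounded, $U_n\to U$ in $L^1_{\rm loc}$, the sequence is bounded in $L^\infty_{\rm loc}\cap H^\eps_{\rm loc}$, and the lower bound in \eqref{U} holds with constants independent of $n$.
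\end{defi}

For example, one may mollify $U$ and interpolate to $c_0\sqrt{1+y^2}$ outside $[-n,n]$. Since $U_n'$ is Lipschitz, \eqref{NLW} with $f=-U_n'$ has a global flow $\Phi^n_\tau=(u^n(\tau),v^n(\tau))$ on $\cX$. It preserves the Gibbs measure $\mu_n$ of $U_n$ (see Lemma \ref{smooth}).

\subsection{Main results}

\begin{theorem}\label{thm1}
Let $d\ge1$ and let $f:\R^d\to\R^d$ be Borel and locally bounded. For almost all Brownian data and every value of $u_0(0)$, the following holds.
\begin{enumerate}
\item For every $T>0$, \eqref{NLW} has at most one solution on $[0,T]\times\R$.
\item If $f$ has at most linear growth, there is a solution on $[0,\infty)\times\R$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm2}
Let $d=1$ and assume \eqref{U}. There are a continuous random function $u$ on $\R\times\T$, defined on $(\cX,\mu)$, and Borel maps $\Phi_\tau=(u(\tau),v(\tau)):\cX\to\cX$ with the following properties.
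\begin{enumerate}
\item For every admissible approximation, $u^n\to u$ locally uniformly and $\Phi^n_\tau\to\Phi_\tau$ for each $\tau\in\R$, both in $\mu$-probability. The limits do not depend on the approximation.
\item Each $\Phi_\tau$ preserves $\mu$. For all $\tau,\tau'$ we have $\Phi_{\tau+\tau'}=\Phi_\tau\circ\Phi_{\tau'}$ $\mu$-a.e.
\item For every admissible approximation and every $\phi\in C_c^\infty(\R\times\T)$,
\[
\iint u\,(\partial_\tau^2-\partial_x^2)\phi+\iint U_n'(u)\,\phi\longrightarrow0
\quad\text{in $\mu$-probability.}
\]
\item Suppose that $U$ is locally Lipschitz, and let $f$ be a locally bounded Borel version of $-U'$. Then for $\mu$-a.e.\ datum and every $T>0$, $u$ is the only solution of \eqref{NLW} on $[0,T]\times\T$.
\end{enumerate}
\end{theorem}

\begin{remark}
The regularity in \eqref{U} holds if $U$ has locally bounded variation, or is locally H\"older continuous with some fixed exponent. Thus Theorem \ref{thm2} applies to
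\[
\partial_\tau^2u-\partial_x^2u+u+k\,\delta_0(u)=0,\qquad k\in\R,
\]
and part (4) applies to the signum-Gordon equation. When $U'$ is not locally bounded, the uniqueness we prove is the independence of the approximation in part (1). We do not know whether the theorem extends to $\eps=0$.
\end{remark}

The proofs have three steps.

\textbf{Step 1.} We show that integration over a rectangle along a free wave gains almost two derivatives. A sufficient part of the gain survives for all shifts of class $C^{1+1/11}$ simultaneously. All of it survives for suitable adapted shifts.

\textbf{Step 2.} We check that solutions of \eqref{eq} are such shifts. The difference of two solutions solves a linear equation with a potential of the form $f'(u)$. By Step 1, the integral of this potential over a rectangle $R$ is of order $|R|^\gamma$ with $\gamma>\frac12$. This is enough for stability.

\textbf{Step 3.} Invariance of the approximating Gibbs measures removes the truncation of the potential and makes the flow global.

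\section{Basic estimates and preliminary results}\label{sec:est}

Fix $\varrho\in\mathcal S(\R^d)$ whose Fourier transform equals $1$ for $|\xi|\le1$ and vanishes for $|\xi|\ge2$. The letters $\lambda,\Lambda$ denote numbers in $\{1,2,4,\dots\}$. We put $S_\lambda g=g*\lambda^d\varrho(\lambda\,\cdot)$, $g_1=S_1g$, and $g_\lambda=S_\lambda g-S_{\lambda/2}g$ for $\lambda\ge2$. A sequence $(g^\lambda)_{\lambda\ge2}$ of real functions is \emph{normalised} if $\|g^\lambda\|_\infty\le1$ and $g^\lambda$ has spectrum in $\{\lambda/2\le|\xi|\le2\lambda\}$. Constants may depend on $d$ and $L$. The results of this section are proved in Section \ref{sec:prel}.

\subsection{An estimate for finite-dimensional distributions of a free wave}
For $N\in\{1,2\}$ and $z\in[0,L]^N$, write $B(z)=\sum_{\nu\le N}B_\nu(z^\nu)$. Let $z_1,\dots,z_n$ be points whose $\nu$-th coordinates are positive and distinct for each $\nu$. Define
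\[
\delta_i^\nu=\operatorname{dist}\big(z_i^\nu,\{0\}\cup\{z_j^\nu:j\ne i\}\big),
\qquad \delta_i=\sum_{\nu\le N}\delta_i^\nu .
\]

\begin{prop}\label{npoint}
For $G_1,\dots,G_n\in C_b^\infty(\R^d)$ and multi-indices $k_1,\dots,k_n$,
\[
\Big|\E\prod_{i=1}^n\partial^{k_i}G_i(B(z_i))\Big|
\le\prod_{i=1}^nC_{k_i}\|G_i\|_\infty\,\delta_i^{-|k_i|/2}.
\]
\end{prop}

From now on $\eta=1/200$ and $\kappa=1/11$.

\begin{corollary}\label{affine}
Let $(g^\lambda)$ be normalised and $M\ge1$. There is a random variable $\Xi$ with $\E\Xi\le C_M$ such that
\[
\Big|\int_Rg^\lambda(B+\pi)\Big|\le\Xi\,\lambda^{-N+5\eta}|R|^{1/2+\eta}
\]
for all $\lambda\ge2$, all boxes $R\subset[0,L]^N$ and all affine maps $\pi$ with coefficients bounded by $M$.
\end{corollary}

\begin{lemma}\label{shifts}
Let $(g^\lambda)$ be normalised and $M\ge1$. There is a random variable $\Xi$ with $\E\Xi\le C_M$ such that the following holds for all $\lambda\ge2$.
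\begin{enumerate}
\item[(a)] For $\nu=1,2$, all intervals $J\subset[0,L]$ and all $\zeta$ with $\|\zeta\|_\infty+\operatorname{Lip}\zeta\le M$,
\[
\Big|\int_Jg^\lambda(B_\nu+\zeta)\Big|\le\Xi\,\lambda^{-1/4}.
\]
\item[(b)] For all rectangles $R\subset\cQ$ and all $\psi$ with $\|\psi\|_{C^{1+\kappa}(\cQ)}\le M$,
\[
\Big|\int_Rg^\lambda(B+\psi)\Big|\le\Xi\,\lambda^{-21/20}|R|^{1/2+\eta}.
\]
\end{enumerate}
\end{lemma}

The exponent $21/20$ matters only because it exceeds $1$. The next lemma follows an argument of Davie \cite{Da}.

\begin{lemma}\label{null}
Let $\mathcal N\subset\R^d$ be a Borel null set. Almost surely, for every Lipschitz function $\psi$, the set $\{z\in\cQ:B(z)+\psi(z)\in\mathcal N\}$ has measure zero.
\end{lemma}

\subsection{The selection of intervals}
We explain Proposition \ref{npoint} for three points $z_i=(s_i,t_i)$ with $s_1<s_2<s_3$. Suppose that we want to remove a derivative from the factor at $z_2$. Raising the increment of $B_1$ just before $s_2$ moves $B(z_2)$, but it also moves $B(z_3)$. Lowering the increment just after $s_2$ by the same amount cancels the second effect. These two increments correspond to the integration by parts variable and the substitution variable of \cite{BDMP}. The same can be done with $B_2$, whatever the order of the $t_i$.

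For a sheet there are enough rectangles to use each row and each column exactly once. Here we obtain non-overlapping intervals by sharing each gap between its two endpoints. A gap may then be charged twice, which can produce a non-integrable singularity. We avoid it by localising in frequency and integrating by parts only when $\delta_i\ge\lambda^{-2}$.

\subsection{An estimate for adapted shifts}
For singular forces we need the full gain of two derivatives. Let $d=1$ and work under $\Pb$.

\begin{defi}
A $K$-controlled shift is a field $\psi=\cI m$ with the following properties. The field $m$ is bounded and continuous, and $m(s,t)$ is measurable with respect to $(c,B_1|_{[0,s]},B_2|_{[0,t]})$. The derivatives $a=\partial_s\psi$ and $b=\partial_t\psi$ satisfy
\[
\|a(s,t)-a(s,t')\|_8\le K|t-t'|^{1/2},\qquad
\|b(s,t)-b(s',t)\|_8\le K|s-s'|^{1/2}.
\]
\end{defi}

These shifts form a convex set. Since $a(s,0)=b(0,t)=0$, we have $\|a\|_8,\|b\|_8\le K\sqrt L$ at every point.

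Let $u=c+B+\psi$. For fixed $s$, the process $u(s,\cdot)$ is a semimartingale in the filtration generated by $(c,B_1,B_2|_{[0,t]})$. So It\^o's formula gives, for $F\in C^2$ and an interval $J$,
\begin{equation}\label{ito}
\int_JF''(u)\,\dd t=4\big[F(u)\big]_{\partial J}-4\int_JF'(u)\,(\dd B_2+b\,\dd t).
\end{equation}
For fixed $t$ the same identity holds with $(s,B_1,a)$ in place of $(t,B_2,b)$, in the filtration generated by $(c,B_2,B_1|_{[0,s]})$. This is the adapted form of the integration by parts above. We shall use it once in each direction.

\begin{prop}\label{adapted}
Let $\psi$ be a $K$-controlled shift, $u=c+B+\psi$ and $\eps\in(0,\frac12)$. For all $V\in\mathcal S(\R)$ and all rectangles $R\subset\cQ$,
\[
\Big\|\int_RV'(u)\Big\|_2+\Big\|\int_RV''(u)\Big\|_2
\le C_{K,\eps}\,\|V\|_\infty^{7/8}\|V\|_{H^\eps}^{1/8}\,|R|^{1/2+\eps/100}.
\]
\end{prop}

\section{Proof of the main results}\label{sec:main}

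We use Lemma \ref{linear} of the Appendix. For each $\gamma\in(\frac12,1)$, it provides a seminorm $\|\cdot\|_*$ that is controlled by bounds of the form $|\int_Rq|\le K|R|^\gamma$, and an increasing function $\Gamma$ such that
\begin{equation}\label{lin}
w=\cI(qw+e)\quad\Longrightarrow\quad\|w\|_\infty\le\Gamma(\|q\|_*)\,\|e\|_* .
\end{equation}

\subsection{Bounded measurable forces}

\begin{prop}\label{pbp}
Let $f$ be bounded and Borel. For almost every $(B_1,B_2)$ and every $c$, equation \eqref{eq} has exactly one continuous solution. It is the uniform limit of the solutions with forces $S_\Lambda f$.
\end{prop}

\begin{proof}
Apply Lemma \ref{shifts}, for every integer $M$, to normalised multiples of the components of $f_\lambda$ and $\lambda^{-1}\nabla f_\lambda$. Apply Lemma \ref{null} to the set of points where $S_\Lambda f$ does not converge to $f$. This set is null by the Lebesgue differentiation theorem. Fix $c$, and fix paths outside all the exceptional sets that are H\"older continuous of order $5/11$. Constants may now depend on these choices and on $f$.

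Let $\psi$ be Lipschitz and $u=c+B+\psi$. By Lemma \ref{null} and dominated convergence,
\begin{equation}\label{series}
\int_Df(u)=\sum_\lambda\int_Df_\lambda(u)\qquad\text{for every Borel set }D\subset\cQ .
\end{equation}
Lemma \ref{shifts}(a), applied for fixed $s$ with $\zeta=c+B_1(s)+\psi(s,\cdot)$, shows that
\begin{equation}\label{alam}
a_\lambda(s,t):=\frac14\int_0^t1_\cT f_\lambda(u(s,t'))\,\dd t'
\quad\text{satisfies}\quad|a_\lambda|\le C\lambda^{-1/4}.
\end{equation}
Here $C$ is uniform over $\psi$ in bounded sets of Lipschitz functions.

\emph{Existence.} The force $S_\Lambda f$ is Lipschitz, so it has a solution $u^\Lambda=c+B+\psi^\Lambda$. The functions $\psi^\Lambda$ vanish on the axes and are uniformly Lipschitz. By \eqref{alam},
\[
\|\psi^\Lambda-\cI S_{\Lambda'}f(u^\Lambda)\|_\infty\le C(\Lambda')^{-1/4}
\qquad\text{for }\Lambda'\le\Lambda .
\]
Pass to a uniform limit along a subsequence, and then let $\Lambda'\to\infty$. By \eqref{series}, every limit point solves \eqref{eq}.

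\emph{Regularity.} Let $u=c+B+\psi$ be any solution. Then $\psi$ is Lipschitz, so $u$ is H\"older continuous of order $5/11$. Since $\|\nabla f_\lambda\|_\infty\le C\lambda$, \eqref{alam} gives
\[
|a_\lambda(z)-a_\lambda(z')|\le C\min\big(\lambda^{-1/4},\lambda|z-z'|^{5/11}\big).
\]
The sum of the right-hand side over $\lambda$ is at most $C|z-z'|^{1/11}$. By \eqref{series}, $\partial_s\psi=\sum_\lambda a_\lambda$. The same argument applies to $\partial_t\psi$. Hence $\psi\in C^{1+\kappa}(\cQ)$.

\emph{Uniqueness.} Let $u,\tilde u$ be two solutions, and put $w=u-\tilde u$ and $u^\theta=\theta u+(1-\theta)\tilde u$. For every $\Lambda$ we have $w=\cI(q^\Lambda w+e^\Lambda)$, where
\[
q^\Lambda=\int_0^1\nabla S_\Lambda f(u^\theta)\,\dd\theta,\qquad
e^\Lambda=(f-S_\Lambda f)(u)-(f-S_\Lambda f)(\tilde u).
\]
The shifts $u^\theta-B$ are bounded in $C^{1+\kappa}$. Therefore Lemma \ref{shifts}(b) and \eqref{series} yield
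\[
\Big|\int_Rq^\Lambda\Big|\le C|R|^{1/2+\eta}\sum_\lambda\lambda^{-1/20},\qquad
\Big|\int_Re^\Lambda\Big|\le C\Lambda^{-1}|R|^{1/2+\eta}.
\]
Thus $\|q^\Lambda\|_*\le C$ and $\|e^\Lambda\|_*\to0$, and \eqref{lin} gives $w=0$. It follows also that the whole sequence $u^\Lambda$ converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Apply Proposition \ref{pbp} to the forces $f1_{\{|y|\le A\}}$, $A\in\mathbb N$, on all triangles whose base has rational endpoints. Two solutions on a strip are bounded on each such triangle contained in the strip, so they agree there. These triangles have dense union, which proves (1).

If $f$ has linear growth, Gronwall's lemma bounds the solutions of the truncated equations on a given triangle, uniformly in $A$. For large $A$ they therefore solve \eqref{NLW}. The solutions on the triangles with bases $[-k,k]$ are consistent by uniqueness. This proves (2).
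\end{proof}

\subsection{Singular forces}
For $V\in\mathcal S(\R)$, let $u_V$ be the solution of \eqref{eq} with $f=-V'$.

\begin{lemma}\label{apriori}
If $\|V\|_\infty\le K$, then
\begin{equation}\label{line}
\Big\|\int_JV'(u_V)\Big\|_8\le C_K|J|^{1/2}
\end{equation}
for every horizontal or vertical segment $J\subset\cQ$. In particular, $u_V-c-B$ is a $C_K$-controlled shift.
\end{lemma}

\begin{proof}
The required measurability follows from Picard iteration. Apply \eqref{ito} with $F'=V$. Since $F$ is $K$-Lipschitz, we obtain
\begin{equation}\label{line2}
\Big\|\int_JV'(u_V)\,\dd t\Big\|_8\le CK\Big(|J|^{1/2}+\int_J\|b\|_8\,\dd t\Big),
\end{equation}
together with the symmetric estimate. Now $a(s,t)=-\frac14\int_0^t1_\cT V'(u_V)\,\dd t'$, and similarly for $b$. So the finite function $\Theta(r)=\sup_{s+t\le r}(\|a(s,t)\|_8+\|b(s,t)\|_8)$ satisfies $\Theta(r)\le C_K+C_K\int_0^r\Theta$. Gronwall's lemma and \eqref{line2} give \eqref{line}.
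\end{proof}

\begin{prop}\label{stab}
Let $V_n\in\mathcal S(\R)$ be bounded in $L^\infty\cap H^\eps$ and convergent in $L^2$. Then $u_{V_n}$ converges uniformly on $\cQ$ in $\Pb$-probability, and the limit depends only on $\lim V_n$. Moreover,
\begin{equation}\label{source}
\sup_{R\subset\cQ}\Big\|\int_R(V_n-V_m)'(u_{V_m})\Big\|_2\longrightarrow0
\qquad\text{as }n,m\to\infty .
\end{equation}
\end{prop}

\begin{proof}
By interpolation, $V_n$ converges in $H^{\eps/2}$. The difference $w=u_{V_n}-u_{V_m}$ solves $w=\cI(qw+e)$ with
\[
q=-\int_0^1V_n''\big(\theta u_{V_n}+(1-\theta)u_{V_m}\big)\dd\theta,\qquad
e=-(V_n-V_m)'(u_{V_m}).
\]
By Lemma \ref{apriori} and convexity, all the shifts involved are controlled with one constant. Proposition \ref{adapted}, with $\eps/2$ in place of $\eps$, gives \eqref{source}. Together with Lemma \ref{linear}(a), it also gives
\[
\E\|q\|_*^2\le C,\qquad \E\|e\|_*^2\le C\|V_n-V_m\|_{H^{\eps/2}}^{1/4}.
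\]
By \eqref{lin}, the sequence is Cauchy in probability. Two sequences with the same limit can be interlaced, so they have the same limiting solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Fix an admissible approximation. The densities $\exp(-\int U_n(u_0))$ are bounded by $Ce^{-|y|/C}$. By Fubini's theorem, the integral of $\int_\T|U_n-U|(u_0)$ over $\{\|u_0\|_\infty\le A\}$ with respect to $\fm$ is at most $\|U_n-U\|_{L^1(-A,A)}$. It follows that
\begin{equation}\label{TV}
\|\mu_n-\mu\|_{TV}\to0,\qquad \mu_n\le Ce^{-|y|/C}\,\fm .
\end{equation}

\emph{Uniform bounds.} Under $\mu_n$, the pair $(u^n(\tau),v^n(\tau))$ has law $\mu_n$. In particular $v^n(\tau)$ is a white noise. By \eqref{TV}, for every $p$, $u^n(\tau,x)$ is bounded in $L^p(\mu_n)$, and its spatial increments at distance $h$ have norm at most $C_ph^{1/2}$.

Mollify in $x$ at scale $h$. This changes $u^n(\tau,x)$ by at most $C_ph^{1/2}$ in $L^p(\mu_n)$. The mollified velocity has norm at most $C_ph^{-1/2}$. So time increments at distance $h$ also have norm at most $C_ph^{1/2}$. Kolmogorov's criterion and \eqref{TV} give, for every $T$,
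\begin{equation}\label{tight}
\lim_{A\to\infty}\limsup_{n\to\infty}\mu\Big(\sup_{[-T,T]\times\T}|u^n|>A\Big)=0 .
\end{equation}

\emph{Convergence for short times.} Consider a triangle with $L=1/2$. On its base, the increments of the bridge have a law that is absolutely continuous with respect to Wiener measure. Given $(\mathfrak b,u_1)$, the constant $c$ is a translate of $y$. Hence the law of $(c,B_1,B_2)$ under $\mu$ is absolutely continuous with respect to $\Pb$. Convergence in $\Pb$-probability therefore implies convergence in $\mu$-probability.

Let $\chi\in C_c^\infty(\R)$ equal $1$ near $[-A,A]$, and put $V_n=\chi U_n$. If $|u^n|\le A$ on the triangle, then $u^n=u_{V_n}$ there. By Proposition \ref{stab} and \eqref{tight}, $u^n$ converges uniformly on the triangle in $\mu$-probability. Finitely many triangles cover $[0,\frac15]\times\T$, and negative times are treated by reversing $u_1$. Thus $u^n$ converges on $[-\frac15,\frac15]\times\T$.

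To treat the velocity, fix $\phi\in C^\infty(\T)$ and set
\[
D_n(h)=h^{-1}\langle u^n(\tau+h)-u^n(\tau),\phi\rangle-\langle v^n(\tau),\phi\rangle .
\]
We claim that
\begin{equation}\label{vel}
\lim_{h\downarrow0}\limsup_{n\to\infty}\mu(|D_n(h)|>\delta)=0\qquad\text{for all }\delta>0 .
\end{equation}
By invariance of $\mu_n$ and \eqref{TV}, we may take $\tau=0$. By a partition of unity, we may assume that $\phi$ is supported in the interior of the base of a triangle with $L=1/2$. Taylor's formula gives
\[
D_n(h)=\int_0^h(1-r/h)\big(\langle u^n(r),\phi''\rangle-\langle U_n'(u^n(r)),\phi\rangle\big)\dd r .
\]
The first term is controlled by \eqref{tight}. After truncation as above, the second becomes
\[
-\int\Big(\int_0^h(1-r/h)\,\phi(x+r)\,V_n'\big(u_{V_n}(r,x+r)\big)\,\dd r\Big)\dd x ,
\]
written in the coordinates $(\tau,x)$. The inner integral runs along a null segment, against a deterministic weight whose supremum and total variation are bounded uniformly in $h$. By \eqref{line} and an integration by parts, its norm in $L^2(\Pb)$ is $O(h^{1/2})$, uniformly in $n$. This proves \eqref{vel}.

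Consequently each Fourier coefficient of $v^n(\tau)$ converges in probability for $|\tau|\le\frac16$. Under $\mu_n$, the variables $v^n(\tau)$ are bounded in $L^2(\mu_n;H^{-3/4})$. So they converge in $H^{-1}$ in $\mu$-probability. We have shown that $\Phi^n_\tau\to\Phi_\tau$ for $|\tau|\le\frac16$. By \eqref{TV}, $\Phi_\tau$ preserves $\mu$.

\emph{Proof of (1) and (2).} Suppose that $\Phi^n_\tau\to\Phi_\tau$ and $G_n\to G$ in $\mu$-probability, where $G_n,G$ are Borel maps into a Polish space. We claim that
\begin{equation}\label{comp}
G_n\circ\Phi^n_\tau\to G\circ\Phi_\tau\quad\text{in $\mu$-probability.}
\end{equation}
Indeed, the law of $\Phi^n_\tau$ under $\mu$ is within $2\|\mu_n-\mu\|_{TV}$ of $\mu$. So we may replace $G_n$ by $G$. By Lusin's theorem, $G$ is uniformly continuous on a compact set of $\mu$-measure close to $1$. Both $\Phi^n_\tau$ and $\Phi_\tau$ lie in this set with high probability, and \eqref{comp} follows.

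Apply \eqref{comp} repeatedly, with $G_n=\Phi^n_{\tau'}$ and with $G_n=u^n|_{[-1/5,1/5]\times\T}$. This gives convergence for all times, invariance, the group law, and the identity $u(\tau+\cdot)=u\circ\Phi_\tau$ a.e. Interlacing two admissible approximations shows that their limits agree.

\emph{Proof of (3).} By (2) and a partition of unity, we may assume that $\phi$ is supported in the interior of a triangle with $L=1/2$. The equation for $u^m$ gives
\[
\iint u^m(\partial_\tau^2-\partial_x^2)\phi+\iint U_n'(u^m)\phi=\iint(U_n-U_m)'(u^m)\phi .
\]
In null coordinates, $\phi$ is a superposition of indicators of rectangles with the integrable weight $\partial_s\partial_t\phi$. By truncation, \eqref{tight} and \eqref{source}, the right-hand side tends to $0$ in probability as $n,m\to\infty$. It remains to let $m\to\infty$ first and then $n\to\infty$.

\emph{Proof of (4).} With $\chi$ as above, put $V=\chi U$ and $\tilde f=\chi f-\chi'U$. Then $\tilde f$ is a bounded Borel version of $-V'$, and $\tilde f=f$ on $[-A,A]$. By Proposition \ref{pbp}, $u_{S_\Lambda V}$ converges almost surely to the solution with force $\tilde f$. By Proposition \ref{stab}, this solution is also the limit of $u_{\chi U_n}$. Letting $A\to\infty$, we see that $u$ solves \eqref{NLW} on $[0,\frac15]\times\T$ for $\mu$-a.e.\ datum.

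The proof of Theorem \ref{thm1}(1), restricted to triangles with $L\le1/2$, gives uniqueness on $[0,T]\times\T$ for all $T\le\frac15$. Since $f(u)$ is bounded, $\partial_\tau u$ is continuous with values in $H^{-1}$. By \eqref{vel}, its value at time $\frac16$ is $v(\frac16)$ a.e. Hence every solution that extends beyond time $\frac16$ restarts there from $\Phi_{1/6}$. This map preserves $\mu$, so we conclude by induction.
\end{proof}

\section{Proof of preliminary results}\label{sec:prel}

\begin{proof}[Proof of Proposition \ref{npoint}]
For each $\nu$, the intervals $[z_i^\nu-\delta_i^\nu/2,\,z_i^\nu+\delta_i^\nu/2]$ lie in $\R_+$ and have disjoint interiors. Put
\[
Z_i^\nu=B_\nu(z_i^\nu)-\tfrac12\big(B_\nu(z_i^\nu-\delta_i^\nu/2)+B_\nu(z_i^\nu+\delta_i^\nu/2)\big).
\]
This is half the difference of the increments over the two halves of the selected interval. The vectors $Z_i^\nu$ are independent of each other and of the values of $B_1,B_2$ at all the endpoints. Thus $B(z_i)=Y_i+Z_i$, where the vectors $Z_i=\sum_\nu Z_i^\nu$ are independent Gaussians with covariance $(\delta_i/8)\mathrm{Id}$, and are independent of $(Y_1,\dots,Y_n)$.

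Conditionally on the $Y_i$, the expectation factorises. In the $i$-th factor we integrate by parts, moving $\partial^{k_i}$ onto the density of $Z_i$. This derivative of the density has $L^1$ norm $C_{k_i}\delta_i^{-|k_i|/2}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{affine}]
We can write $g^\lambda=\lambda^{-8}\Delta^4G$ with $\|G\|_\infty\le C$. Apply Proposition \ref{npoint}, using this representation for the factors with $\lambda^2\delta_i\ge1$ and no derivative for the others. With $\omega(r)=\min(1,(\lambda^2r)^{-2})$, we obtain
\[
\Big|\E\prod_{i=1}^ng^\lambda(B(z_i)+\pi(z_i))\Big|
\le C^n\prod_{i=1}^n\omega(\delta_i)^2
\le C^n\prod_{\nu\le N}\prod_{i=1}^n\omega(\delta_i^\nu).
\]
We claim that for every interval $I\subset[0,L]$,
\begin{equation}\label{gaps}
\int_{I^n}\prod_i\omega(\delta_i^\nu)\,\dd z_1^\nu\cdots\dd z_n^\nu\le C_n(|I|\lambda^{-2})^{n/2}.
\end{equation}
This is clear if $|I|\le\lambda^{-2}$. Otherwise order the points, and let $d_1,\dots,d_n$ be the successive gaps, starting from the left endpoint of $I$. The integrand is at most $\omega(d_n)\prod_{i<n}(\omega(d_i)+\omega(d_{i+1}))$. Each term in the expansion involves at least $n/2$ distinct gaps. Each of these gaps contributes at most $C\lambda^{-2}$ to the integral, and each other gap at most $|I|$. This proves \eqref{gaps}. Hence, for even $n$,
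\[
\Big\|\int_Rg^\lambda(B+\pi)\Big\|_n\le C_n\lambda^{-N}|R|^{1/2}.
\]

Take a net of mesh $\lambda^{-6}$ for the corners of $R$ and the coefficients of $\pi$. It has at most $C_M\lambda^{A}$ points, where $A$ depends only on $d$. Choose an even $n\ge(A+1)/\eta$ and sum the $n$-th moments over the net and over $\lambda$. This gives $\Xi_0$ with $\E\Xi_0^n\le C_M$ such that the integral is at most $\Xi_0\lambda^{\eta-N}|R|^{1/2}$ at all points of all the nets.

Moving $(R,\pi)$ to a nearest point of the net changes the integral by at most $C\lambda^{-5}$, and $|R|$ by at most $C\lambda^{-6}$. If $|R|\ge\lambda^{-2N}$, the integral is therefore bounded by
\[
C(1+\Xi_0)\lambda^{\eta-N}|R|^{1/2}\le C(1+\Xi_0)\lambda^{5\eta-N}|R|^{1/2+\eta}.
\]
If $|R|<\lambda^{-2N}$, the trivial bound $|R|\le\lambda^{4\eta-N}|R|^{1/2+\eta}$ suffices.
\end{proof}

\begin{proof}[Proof of Lemma \ref{shifts}]
Let $\Xi_0\ge1$ dominate the variables of Corollary \ref{affine} for $B_1$, $B_2$ and $B$, for the sequences $g^\lambda$ and $\lambda^{-1}\partial_jg^\lambda$, and with $M$ replaced by $CM$.

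(a) Cut $J$ into at most $C/\ell$ intervals of length at most $\ell=\lambda^{-4/3}$, and freeze $\zeta$ on each of them. The integral is at most
\[
C\Xi_0\lambda^{-1+5\eta}\ell^{-1/2}+CM\lambda\ell\le C_M\Xi_0\lambda^{-1/4}.
\]

(b) Put $\gamma=\frac12+\eta$. Divide $\cQ$ into squares $P$ of side $\ell=2^{-k}L$. Let $\pi_P$ be the first-order Taylor polynomial of $\psi$ at the centre of $P$, and put
\[
\Sigma_k=\sum_P\int_{R\cap P}g^\lambda(B+\pi_P).
\]
Then $\Sigma_k\to\int_Rg^\lambda(B+\psi)$. H\"older's inequality gives $\sum_P|R\cap P|^\gamma\le C\ell^{-1}|R|^\gamma$, so
\begin{equation}\label{coarse}
|\Sigma_k|\le C\Xi_0\lambda^{-2+5\eta}\ell^{-1}|R|^\gamma .
\end{equation}
Let $P'\subset P$ be a square of the next generation. On $P'$ we have $|\pi_{P'}-\pi_P|\le C_M\ell^{1+\kappa}$ and
\[
g^\lambda(B+\pi_{P'})-g^\lambda(B+\pi_P)
=\int_0^1\nabla g^\lambda\big(B+\theta\pi_{P'}+(1-\theta)\pi_P\big)\,\dd\theta\cdot(\pi_{P'}-\pi_P).
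\]
For an affine function $\pi$ on a rectangle $R'$, Fubini's theorem gives
\[
\Big|\int_{R'}h\,\pi\Big|\le C\sup_{R'}|\pi|\,\sup_{R''\subset R'}\Big|\int_{R''}h\Big|,
\]
where $R''$ ranges over rectangles. Applying Corollary \ref{affine} on each $R\cap P'$, we find
\begin{equation}\label{fine}
|\Sigma_{k+1}-\Sigma_k|\le C_M\Xi_0\lambda^{-1+5\eta}\ell^{\kappa}|R|^\gamma .
\end{equation}
Use \eqref{coarse} at a scale $\ell$ comparable to $\lambda^{-11/12}$, and sum \eqref{fine} over all finer scales. The total is at most $C_M\Xi_0\lambda^{-13/12+5\eta}|R|^\gamma$. Finally, $\frac{13}{12}-5\eta>\frac{21}{20}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{null}]
Fix $M\in\mathbb N$. We work on the event $\{\|B_1\|_\infty\le M\}$ and consider $\psi$ with $\|\psi\|_\infty+\operatorname{Lip}\psi\le M$. Let $O$ be open and let $g$ be continuous with $0\le g\le1_O$. Then $S_\Lambda g\to g$ everywhere, and $\|S_\Lambda g\|_\infty\le C\Lambda^d|O|$. By Lemma \ref{shifts}(a),
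\[
\int_\cQ g(B+\psi)\le C\Lambda^d|O|+\Xi(g)\Lambda^{-1/4}
\]
for all such $\psi$ and all $\Lambda$, where $\E\Xi(g)\le C_M$. Let $g$ increase to $1_O$ along a sequence. By Fatou's lemma, the same bound holds for $1_O$, with a variable $\Xi_O$ satisfying $\E\Xi_O\le C_M$.

Choose open sets $O_k\supset\mathcal N$ with $|O_k|\to0$. By Fatou's lemma again, $\liminf_k\Xi_{O_k}<\infty$ almost surely. Let $k\to\infty$ along a subsequence on which $\Xi_{O_k}$ is bounded, and then let $\Lambda\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{adapted}]
\emph{One point.} Let $(T_r)$ be the semigroup of $B_2$ and let $\phi\in C_c^\infty(\R)$. It\^o's formula gives
\[
\E\phi(u(s,t))=\E\phi(c+B(s,t))+\int_0^t\E\big[(T_{t-r}\phi)'(u(s,r))\,b(s,r)\big]\dd r .
\]
The variable $c+B(s,t)$ is Gaussian with variance at least $1$, and $\|(T_r\phi)'\|_\infty\le Cr^{-3/4}\|\phi\|_{L^2}$. So $u(z)$ has a density that is bounded in $L^2(\R)$, uniformly in $z\in\cQ$.

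Let $G\in\mathcal S(\R)$ have spectrum in $\{\lambda/2\le|\xi|\le2\lambda\}$, and put $\fg=\|G\|_{L^{16}}$. For $j\in\mathbb Z$, let $G^{(j)}$ be the derivative of order $j$, defined by a Fourier multiplier when $j<0$. The density bound and Bernstein's inequality give
\begin{equation}\label{one}
\|G^{(j)}(u(z))\|_8\le C_j\lambda^j\fg .
\end{equation}

\emph{One direction.} For fixed $s$ and an interval $J$,
\begin{equation}\label{onedir}
\Big\|\int_JG^{(j)}(u)\,\dd t\Big\|_4\le C_j\lambda^{j-1}\fg\,\min\big(|J|^{1/2},\lambda|J|\big).
\end{equation}
If $|J|\le\lambda^{-2}$, this follows from \eqref{one}. Otherwise apply \eqref{ito} with $F=G^{(j-2)}$. By \eqref{one} and the inequalities of Burkholder and H\"older, the left-hand side is at most $C\fg(\lambda^{j-2}+\lambda^{j-1}|J|^{1/2})$, as required.

Put $\sigma=\eps/100$. By \eqref{onedir}, $\|\int_JG'(u)\,\dd t\|_4\le C\lambda^{2\sigma}\fg|J|^{1/2+\sigma}$. We deduce that
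\begin{equation}\label{young}
\Big\|\int_JG'(u)\,a\,\dd t\Big\|_2\le C\lambda^{2\sigma}\fg|J|^{1/2}.
\end{equation}
To see this, cut $J$ into $2^k$ equal intervals and freeze $a$ at their left endpoints. The resulting sums converge to the integral, since $a$ is Lipschitz in $t$. The sum with $k=0$ satisfies \eqref{young}. Two consecutive sums differ in $L^2(\Pb)$ by at most
\[
C\,2^k\,(2^{-k}|J|)^{1/2}\,\lambda^{2\sigma}\fg\,(2^{-k}|J|)^{1/2+\sigma},
\]
which is summable in $k$.

\emph{Two directions.} Let $R=I\times J$. We claim that
\begin{equation}\label{two}
\Big\|\int_RG''(u)\Big\|_2\le C\lambda^{2\sigma}\fg|R|^{1/2}.
\end{equation}
If $|I|\le\lambda^{-2}$, integrate \eqref{onedir} with $j=2$ over $I$ and use $\lambda|I|\le|I|^{1/2}$. Otherwise, apply \eqref{ito} in the variable $s$ and integrate over $t\in J$. The filtration does not depend on $t$, so the stochastic Fubini theorem gives
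\[
\frac14\int_RG''(u)=\Big[\int_JG(u)\,\dd t\Big]_{\partial I}
-\int_I\Big(\int_JG'(u)\,\dd t\Big)\dd B_1
-\int_I\Big(\int_JG'(u)\,a\,\dd t\Big)\dd s .
\]
By \eqref{onedir}, the first term has norm at most $C\fg\lambda^{-1}|J|^{1/2}\le C\fg|R|^{1/2}$. By the It\^o isometry and \eqref{onedir}, the second has norm at most $C\fg|R|^{1/2}$. The third is bounded by \eqref{young}. This proves \eqref{two}.

By \eqref{one}, the left-hand side of \eqref{two} is also at most $C\lambda^2\fg|R|$. A geometric mean of the two bounds gives
\[
\Big\|\int_RG''(u)\Big\|_2\le C\lambda^{6\sigma}\fg|R|^{1/2+\sigma}.
\]
Apply this with $G=V_\lambda$ and $G=V_\lambda^{(-1)}$ for $\lambda\ge2$. We have
\[
\|V_\lambda\|_{L^{16}}\le\|V_\lambda\|_\infty^{7/8}\|V_\lambda\|_{L^2}^{1/8}
\le C\lambda^{-\eps/8}\|V\|_\infty^{7/8}\|V\|_{H^\eps}^{1/8},
\]
and $6\sigma<\eps/8$, so the series over $\lambda$ converges. For the block $V_1$ it suffices to use $\|V_1'\|_\infty+\|V_1''\|_\infty\le C\|V_1\|_{L^{16}}$.
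\end{proof}

\appendix
\section{Some auxiliary results}

Let $\cH^r$ be the space on $\R^2$ with norm
$\|\langle\xi_1\rangle^r\langle\xi_2\rangle^r\widehat g\|_{L^2}$. Given $\gamma\in(\frac12,1)$, fix $\frac12<\beta<\alpha<\gamma$. For a bounded function $q$ on $\cQ$, possibly vector or matrix valued, put
\[
\|q\|_*=\|1_\cT q\|_{\cH^{\alpha-1}} .
\]

\begin{lemma}\label{linear}
\begin{enumerate}
\item[(a)] If a bounded random field $q$ satisfies $\|\int_Rq\|_2\le K|R|^\gamma$ for all rectangles $R\subset\cQ$, then $\E\|q\|_*^2\le CK^2$. In particular this applies to deterministic $q$.
\item[(b)] There is an increasing function $\Gamma$ such that \eqref{lin} holds for all bounded Borel $q,e$ and all continuous $w$ on $\cQ$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Up to a null set, $R\cap\cT$ consists of at most two rectangles and one half of a square of side $\ell\le|R|^{1/2}$. The half square is the union over $j\ge0$ of $2^j$ squares of side $2^{-j-1}\ell$. Since $2\gamma>1$, summation gives $\|\int_R1_\cT q\|_2\le CK|R|^\gamma$. Next,
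\[
\int_0^1\Big|\frac{e^{i\xi h}-1}{\xi}\Big|^2\frac{\dd h}{h^{1+2\alpha}}\ge C^{-1}\langle\xi\rangle^{2\alpha-2}.
\]
By Plancherel's theorem,
\[
\|q\|_*^2\le C\int_0^1\!\!\int_0^1\!\!\int_{\R^2}
\Big|\int_{z+[0,h]\times[0,k]}1_\cT q\Big|^2\dd z\,\frac{\dd h\,\dd k}{(hk)^{1+2\alpha}} .
\]
Only a bounded set of points $z$ contributes, and $\alpha<\gamma$. Taking expectations proves (a).

(b) We first check that
\begin{equation}\label{prod}
\|gh\|_{\cH^{\alpha-1}}\le C\|g\|_{\cH^{\alpha-1}}\|h\|_{\cH^\beta}.
\end{equation}
Since $0<1-\alpha<\beta$, we have
\[
\frac{\langle\xi-\xi'\rangle^{1-\alpha}}{\langle\xi\rangle^{1-\alpha}\langle\xi'\rangle^\beta}
\le C\big(\langle\xi\rangle^{-\beta}+\langle\xi'\rangle^{-\beta}\big).
\]
As $\langle\cdot\rangle^{-\beta}\in L^2(\R)$, the Cauchy--Schwarz inequality bounds the trilinear convolution form with this kernel on $L^2(\R)^3$. Applying this in each variable in turn gives \eqref{prod}.

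Replace $q$ and $e$ by $\frac141_\cT q$ and $\frac141_\cT e$, and extend $w$ to $\R^2$ by $w(s,t)=\int_{-\infty}^s\int_{-\infty}^t(qw+e)$. For $\rho\ge1$, put $E_\rho=e^{-\rho(|s|+|t|)}$ and $w_\rho=E_\rho w$. The function $w$ is bounded and supported in the positive quadrant, so
\[
(\partial_s+\rho)(\partial_t+\rho)w_\rho=qw_\rho+E_\rho e\in L^2(\R^2).
\]
In particular $w_\rho\in\cH^\beta$. Since $|\rho+i\xi|\ge\rho^{\alpha-\beta}\langle\xi\rangle^{1-\alpha+\beta}$, \eqref{prod} gives
\[
\|w_\rho\|_{\cH^\beta}\le C\rho^{-2(\alpha-\beta)}
\big(\|q\|_*\|w_\rho\|_{\cH^\beta}+\|E_\rho\|_{\cH^\beta}\|e\|_*\big).
\]
Choose $\rho$ with $\rho^{2(\alpha-\beta)}=1+2C\|q\|_*$ and absorb the first term. We have $\|E_\rho\|_{\cH^\beta}\le C\rho$ and $\cH^\beta\subset L^\infty$. Hence $\sup_\cQ|w|\le C\rho\, e^{2L\rho}\|e\|_*$.
\end{proof}

The last lemma is classical \cite{Fr,Zh,MV}. We recall the argument for our class of potentials.

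\begin{lemma}\label{smooth}
For each $n$, the flow $\Phi^n_\tau$ preserves $\mu_n$.
\end{lemma}

\begin{proof}
Let $\Pi_k$ be the projection onto the Fourier modes of order at most $k$. Consider the equation $\partial_\tau^2u-\partial_x^2u=-\Pi_kU_n'(\Pi_ku)$. On the low modes it is a finite-dimensional Hamiltonian system, and on the high modes it is the free wave equation. By Liouville's theorem and the rotation invariance of Gaussian measures, its flow preserves $\exp(-\int U_n(\Pi_ku_0))\,\fm$.

Since $U_n'$ is Lipschitz, Gronwall's lemma shows that these flows converge to $\Phi^n_\tau$ pointwise on $\cX$ as $k\to\infty$. The densities converge pointwise and are bounded by $Ce^{-|y|/C}$. The claim follows by dominated convergence.
\end{proof}

\end{document}
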